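\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\R\mathbf{P}^1}
\newcommand{\dS}{\mathbf{dS}^2}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\Fa}{\mathcal{F}_\alpha}
\newcommand{\Fb}{\mathcal{F}_\beta}
\newcommand{\base}{\mathsf{o}}
\newcommand{\ioo}[2]{\mathopen{]}#1\,;#2\mathclose{[}}
\newcommand{\ico}[2]{\mathopen{[}#1\,;#2\mathclose{[}}
\newcommand{\icc}[2]{\mathopen{[}#1\,;#2\mathclose{]}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
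\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title[Rigidity of singular de-Sitter tori through areas]
{Rigidity of singular de-Sitter tori through the areas of lightlike rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mion-Mouton proved that a de-Sitter torus with one conical singularity and
minimal lightlike foliations is determined by its angle and by the topological
type of its lightlike bi-foliation. We give a short and elementary proof of this
theorem. The areas of the lightlike rectangles joining two lifts of the
singularity obey a recurrence of Markov type, and a maximum principle shows that
two tori with the same angle and bi-foliation produce the same solution.
\end{abstract}

\maketitle

\section{Introduction}
On a Lorentzian surface, the conformal class of the metric is the same datum as
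the pair $(\Fa,\Fb)$ of its lightlike foliations. Uniqueness of a constant
curvature metric in a conformal class is thus a question about pairs of
foliations, and it still makes sense when these are only known up to
homeomorphism. Mion-Mouton answered it in \cite{MM} for tori modelled on the
de-Sitter space $\dS$ away from one conical point, when both foliations are
minimal. The goal of this paper is to prove his theorem by comparing the two
area measures directly.

\subsection{Singular de-Sitter tori and their rigidity}
A \emph{singular $\dS$-torus} is a torus locally modelled on $\dS$ outside of
finitely many points, near which it is modelled on a Lorentzian cone of some
\emph{angle} $\theta$. These cones come from \cite{BBS}, and we recall the
definitions of \cite{MM} in Paragraph \ref{par-model}. The two oriented lightlike
foliations continue through the singularities as topological foliations. They
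are \emph{minimal} if all their leaves are dense. A \emph{topological
equivalence} between two lightlike bi-foliations is a homeomorphism sending
oriented $\alpha$-leaves to oriented $\alpha$-leaves, and oriented
$\beta$-leaves to oriented $\beta$-leaves.

Two transverse minimal foliations of a torus are linear in suitable continuous
coordinates (Lemma \ref{lem-linear}). The \emph{translations} of these
coordinates form a simply transitive group of self-equivalences.

\begin{theoremintro}[Mion-Mouton]\label{thm-main}
Consider two singular $\dS$-tori $S$ and $S'$ whose lightlike foliations are
minimal. Assume that each has exactly one singularity, respectively $\sigma$ and
$\sigma'$, and that the two angles are equal. Let $f\colon S\to S'$ be a
topological equivalence between the lightlike bi-foliations.
\begin{enumerate}
\item If $f(\sigma)=\sigma'$, then $f$ is an isometry.
\item In any case, $f$ is the composition of a translation of $S$ and of an
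isometry. In particular, $S$ and $S'$ are isometric.
\end{enumerate}
\end{theoremintro}

This is \cite[Theorem A]{MM}. The condition $f(\sigma)=\sigma'$ is not displayed
in the statement there, but it is used in the proof \cite[\S10.3]{MM}, and it has
to be understood: a non-trivial translation of $S$ is a self-equivalence which
moves the singularity, hence is not an isometry. Claim (2) describes all the
equivalences without this condition.

The uniqueness statement of \cite[Theorem B]{MM} follows, in the following form.

\begin{corollaryintro}\label{cor-marked}
Consider two singular $\dS$-structures on $\mathbf{T}^2$ whose only singularity
is at $0$, with the same angle. If their lightlike foliations are minimal and
have the same oriented projective asymptotic cycles, then they are isometric by a
homeomorphism fixing $0$ and acting trivially on $\pi_1(\mathbf{T}^2)$.
\end{corollaryintro}

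We do not revisit the other results of \cite{MM}, which concern existence, closed
leaves and the topology of the deformation space.

\subsection{Method and strategy of the proof}
The proof in \cite{MM}, which is the only earlier one that we know, approximates
the two structures by structures having a closed lightlike leaf. It needs closed
timelike geodesics in the singular setting, two successive surgeries with a
control of their size, the monotonicity of rotation numbers in families, and the
Hausdorff property of a component of the deformation space. None of these is
used here, and the structures are never deformed.

We place both structures on one torus $\R^2/\Lambda$, with horizontal and
vertical lightlike foliations and with the singularity at $0$. Let $Q(p)$ and
$Q'(p)$ be the signed half-areas, for the two metrics, of the rectangle with
opposite corners $0$ and $p$, and let $d=Q-Q'$. Euclid's algorithm provides a
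bi-infinite sequence of bases $(u,v)$ of $\Lambda$, each step replacing one vector
by a sum or a difference. The argument has three steps.
\begin{enumerate}
\item Tiling the torus by two rectangles gives explicit relations between
$Q(u)$, $Q(v)$ and $Q(v\pm u)$. They force $d(u)+d(v)$ to lie between $d(v-u)$
and $d(v+u)$.
\item If $d(u)$ and $d(v)$ had the same strict sign, their sum would therefore
diverge in one direction of the sequence, which the total area forbids. At the
turning points of the algorithm, this leaves only the possibility $d(u)=d(v)=0$.
\item The equality $Q=Q'$ then spreads along a dense orbit of a rotation.
\end{enumerate}

\subsection{Connection with earlier work}
From \cite{MM} we keep the setting, and the idea of presenting the torus as an
L-shaped polygon glued by exchanges of two intervals. The simultaneous
linearization of two minimal foliations is due to Aranson, Grines and Kaimanovich
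\cite{AGK}, and we recall a short proof. The expression of the area of a
rectangle of $\dS$ by a cross-ratio is the classical formula for the Liouville
current \cite{Bon}. Our sequence of bases is the \emph{river} of Conway
\cite{Con}, and Lemma \ref{lem-max} adapts his \emph{climbing lemma}, a relative of
Bowditch's growth estimates for Markoff maps \cite{Bow}. The point here is to
apply it to the difference of two solutions.

The closest result in dynamics is due to Khanin and Teplinsky \cite{KT}, who
showed that the renormalization of M\"obius circle maps with one break has a
horseshoe coded by bi-infinite continued fractions (see also \cite{KY}).
Proposition \ref{prop-equal} is a geometric counterpart of the fact that a code
determines a single point, and the exchange of our two coordinates is analogous
to their duality. We need no contraction estimate, and we obtain none. The link
between this renormalization and character varieties is developed in \cite{GK}.
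For several breaks, recent progress can be found in \cite{GGY,Tep}. Our argument
uses that the lifts of the singularity form a lattice, and is limited to one
singularity.

\subsection{Organization of the paper}
Section \ref{sec-area} computes the area of the rectangles based at the
singularity. Section \ref{sec-bases} derives the relations attached to a basis of
the lattice. Theorem \ref{thm-main} and Corollary \ref{cor-marked} are proved in
Section \ref{sec-rigidity}.

\subsection*{Notation}
For $p=(x,y)\in\R^2$, we denote by $R(p)=R(x,y)$ the closed, possibly degenerate,
rectangle with horizontal and vertical sides and with opposite corners $0$
and $p$.

\section{The area function of a singular de-Sitter torus}\label{sec-area}

\subsection{The de-Sitter space and its cones}\label{par-model}
The space $\dS$ is the complement of the diagonal in $\RP\times\RP$, with the
metric $4\,dz\,dw/(z-w)^2$ and the diagonal action of $\PSL$, which is transitive
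and isometric. Its $\alpha$-leaves $\{w=\text{const}\}$ and its $\beta$-leaves
$\{z=\text{const}\}$ are oriented by $\RP$. We use the coordinates
$(X,Y)=(-1/z,w)$, centred at $\base=(\infty,0)$. The two leaves of $\base$ are
then exactly the two coordinate axes of $\R^2$, the stabilizer of $\base$ consists
of the maps $a^r(X,Y)=(e^{-r}X,e^rY)$, and the area form is
$2\,dX\wedge dY/(1+XY)^2$. The signed half-area of a rectangle $R(X,Y)$ contained
in $\dS$ is thus
\begin{equation}\label{eq-model}
\int_0^X\!\!\int_0^Y\frac{dy\,dx}{(1+xy)^2}=\log(1+XY).
\end{equation}

The \emph{cone of angle $\theta$} is obtained by slitting $\dS$ along
$\{X>0,\,Y=0\}$, and by gluing the point $(X,0)$ of the upper lip to the point
$a^\theta(X,0)=(e^{-\theta}X,0)$ of the lower lip. Its \emph{tip} is the image of
$\base$. Multiplying $X$ by $e^\theta$ in the lower right quadrant gives a
continuous chart at the tip, in which the two foliations are horizontal and
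vertical.

A \emph{singular $\dS$-structure} on an oriented torus is a
$(\PSL,\dS)$-structure on the complement of finitely many points, each of which
admits a \emph{singular chart}. This is a homeomorphism from a neighbourhood of
the point to a neighbourhood of the tip of a cone, which sends the point to the
tip and is a $(\PSL,\dS)$-morphism elsewhere. An \emph{isometry} is a
homeomorphism which matches the singular sets and is a $(\PSL,\dS)$-morphism on
their complements. One reads in the charts that the area measure is finite, is
positive on non-empty open sets, and gives no mass to the leaves.

\subsection{Linear coordinates}
Call a lattice of $\R^2$ \emph{irrational} if it meets the coordinate axes only
at $0$.

\begin{lemma}[\cite{AGK}]\label{lem-linear}
Let $\Fa,\Fb$ be transverse, oriented and minimal topological foliations of a
torus $S$, and let $\sigma\in S$. There exist an irrational lattice $\Lambda$ and a
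homeomorphism $S\to\R^2/\Lambda$ sending $\sigma$ to $0$, and $\Fa,\Fb$ to the
positively oriented horizontal and vertical foliations.
\end{lemma}

\begin{proof}
Each foliation has a non-closed leaf, hence a closed transversal. By minimality,
the first-return map is a minimal circle homeomorphism, which is conjugate to a
rotation by Poincar\'e's theorem. Each foliation has thus an invariant transverse
measure of full support and without atoms. In a product chart of the two
foliations, integrating these measures along the oriented leaves gives continuous
coordinates $(x,y)$, well-defined up to translation. A translation structure on a
closed surface is complete, which identifies $S$ with some $\R^2/\Lambda$, and we
put the origin at $\sigma$. The lattice is irrational because no leaf is closed.
\end{proof}

\subsection{Rectangles based at the singularity}
Until the end of Section \ref{sec-bases}, we fix an irrational lattice $\Lambda$
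and a singular $\dS$-structure on $S=\R^2/\Lambda$. We assume that its oriented
lightlike foliations are the horizontal and vertical ones, and that its only
singularity is $0$, of angle $\theta$. We put
\[
k\coloneqq e^{\theta/2}.
\]
Let $m$ be \emph{half} of the area measure, on $S$ as well as on $\R^2$, and let
\[
Q(x,y)\coloneqq\int_0^x\!\!\int_0^y dm=\operatorname{sign}(xy)\,m(R(x,y)).
\]
The function $Q$ is continuous and vanishes on the axes. For $p=(x,y)\in\R^2$ and
$w=(x_0,y_0)\in\Lambda$, the invariance of $m$ gives
$Q(p-w)=\int_{x_0}^x\int_{y_0}^y dm$, that is
\begin{equation}\label{eq-translate}
Q(p-w)=Q(p)+Q(w)-Q(x,y_0)-Q(x_0,y).
\end{equation}
In particular $Q(-w)=Q(w)$ for $w\in\Lambda$.

We say that $p\in\R^2$ is \emph{free} if the interior of $R(p)$ does not meet
$\Lambda$.

\begin{lemma}\label{lem-normal}
There exist continuous and strictly increasing functions
$\xi,\eta\colon\R\to\R$, vanishing at $0$, such that for every free point $(x,y)$:
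\begin{equation}\label{eq-normal}
e^{Q(x,y)}=
\begin{cases}
1+\xi(x)\eta(y)&\text{if }xy\geq0,\\
1+\xi(x)\eta(y)/k&\text{if }xy\leq0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For each of the four closed quadrants $C$ of $\R^2$, let $\Omega_C$ be the set of
$p\in C$ such that $R(p)\cap\Lambda=\{0\}$. It is open in $C$, contains the two
half-axes of $C$, and is star-shaped at $0$, so that $\Omega_C\setminus\{0\}$ is
simply connected. Fix a singular chart at $0$. It sends a neighbourhood of $0$ in
$C$ to the corresponding quadrant at $\base$, and this map extends to a developing
map $\delta_C\colon\Omega_C\to\dS$.

Since $\delta_C$ respects the oriented leaves, it sends each half-axis of $C$
increasingly into the corresponding half-axis at $\base$. A point
$(x,y)\in\Omega_C$ is joined in $\Omega_C$ to $(x,0)$ and to $(0,y)$ by segments of
leaves. Hence $\delta_C(x,y)=(\xi_C(x),\eta_C(y))$ in the coordinates $(X,Y)$,
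where $\xi_C$ and $\eta_C$ are real-valued, continuous and strictly increasing.
Thus $\delta_C$ maps $R(x,y)$ isometrically onto $R(\xi_C(x),\eta_C(y))$, and
\eqref{eq-model} gives $e^{Q(x,y)}=1+\xi_C(x)\eta_C(y)$ on $\Omega_C$. If $p\in C$
is free, then $rp\in\Omega_C$ for $0\leq r<1$, and the formula holds at $p$ by
continuity.

The developing maps of two adjacent quadrants agree along their common half-axis,
except along the positive horizontal one, where the lower map is $a^\theta$
composed with the upper map. Indeed this holds near $0$ by definition of the cone,
and then on the whole half-axis by analytic continuation. There are therefore two
functions $\xi_0,\eta_0$ on $\R$ such that $\xi_C\eta_C=k^{-2}\xi_0\eta_0$ in the
lower right quadrant, and $\xi_C\eta_C=\xi_0\eta_0$ in the three others. It remains
to take $\xi=\xi_0$ and $\eta=\eta_0$ on $\R_+$, and $\xi=k\xi_0$ and
$\eta=\eta_0/k$ on $\R_-$.
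\end{proof}

\section{Bases of the lattice of singularities}\label{sec-bases}

\subsection{Euclid's algorithm and fundamental domains}
This paragraph gathers classical facts about the lattice alone.

\begin{definition}
A basis $(u,v)$ of $\Lambda$ is \emph{adapted} if
\[
u=(u_1,u_2)\quad\text{and}\quad v=(-v_1,v_2),\qquad\text{with }u_1,u_2,v_1,v_2>0.
\]
It is \emph{reduced} if moreover $u_1>v_1$ and $v_2>u_2$.
\end{definition}

The ratios $u_1/v_1$ and $u_2/v_2$ are irrational, because $\Lambda$ is. The
\emph{successor} of an adapted basis $(u,v)$ is $(u+v,v)$ if $u_1>v_1$, and
$(u,u+v)$ otherwise. Its \emph{predecessor} is $(u,v-u)$ if $v_2>u_2$, and
$(u-v,v)$ otherwise. These two operations preserve adapted bases and are inverse
to each other. Every adapted basis thus belongs to a bi-infinite sequence of
consecutive ones.

\begin{lemma}\label{lem-euclid}
Adapted bases exist. Starting from any of them, one meets infinitely many reduced
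bases by taking successors, and infinitely many by taking predecessors.
\end{lemma}

\begin{proof}
Take a basis in the upper half-plane and, as long as its vectors lie in the same
quadrant, subtract the lower one from the higher one. If this never stopped, the
abscissas would stay bounded, while the ordinates would tend to $0$ by Euclid's
algorithm. This is impossible since the determinant is preserved. We thus reach an
adapted basis, up to the order of its vectors.

Each step of the bi-infinite sequence changes either the first or the second
vector, and a basis is reduced exactly when the step before it changes the second
vector and the step after it changes the first. One cannot change the same vector
forever in the forward direction, since $u_1-nv_1$ and $v_1-nu_1$ are negative for
large $n$. The same holds backward, by looking at the ordinates. Both kinds of
steps occur therefore infinitely often in each direction.
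\end{proof}

To an adapted basis we attach the map
\begin{equation}\label{eq-rotation}
T\colon\ico{-u_1}{v_1}\to\ico{-u_1}{v_1},\qquad
T(x)=\begin{cases}x+v_1&\text{if }x<0,\\x-u_1&\text{if }x\geq0.\end{cases}
\end{equation}
It is the irrational rotation by $v_1$ of $\R/(u_1+v_1)\Z$. We also note that
exchanging the two coordinates turns $\Lambda$ into an irrational lattice with the
adapted basis $((u_2,u_1),(-v_2,v_1))$, which we call the \emph{mirror} of $(u,v)$.

\begin{lemma}\label{lem-tiles}
Let $(u,v)$ be an adapted basis.
\begin{enumerate}
\item For all choices of signs, the points $\pm u$, $\pm v$, $(\pm u_1,\pm v_2)$
and $(\pm v_1,\pm u_2)$ are free. So are $(x,-u_2)$ and $(x,-v_2)$ for
$x\in\icc{-u_1}{v_1}$.
\item The union $R(p)\cup R(q)$ is a fundamental domain of $\Lambda$ for each of
the four pairs
\[
(p,q)=\pm\big((v_1,u_2),(-u_1,v_2)\big)\quad\text{and}\quad
(p,q)=\pm\big((u_1,v_2),(v_1,-u_2)\big).
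\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(x,y)=iu+jv$ with $i,j\in\Z$. Then $y\leq0$ if $i,j\leq0$;
$y\geq u_2+v_2$ if $i,j\geq1$; $x\geq u_1$ if $j\leq0<i$; and $x\leq-v_1$ if
$i\leq0<j$. Hence $\Lambda$ misses the open rectangle
$\ioo{-v_1}{u_1}\times\ioo{0}{u_2+v_2}$. It also misses its translates by $-u$,
$-v$ and $-u-v$, which are
\[
\ioo{-u_1-v_1}{0}\times\ioo{-u_2}{v_2},\quad
\ioo{0}{u_1+v_1}\times\ioo{-v_2}{u_2},\quad
\ioo{-u_1}{v_1}\times\ioo{-u_2-v_2}{0}.
\]
For each listed point $p$, the interior of $R(p)$ lies in one of these four sets.

(2) Let $L=(\ico{-u_1}{0}\times\ico{0}{v_2})\cup(\ico{0}{v_1}\times\ico{0}{u_2})$.
A vertical line leaving $L$ through the top at abscissa $x$ enters it again,
modulo $v$ or $u$, at $(T(x),0)$. The image of $L$ in $S$ is thus forward invariant
under the vertical flow. Since it has non-empty interior and this flow is minimal,
it is all of $S$. The Euclidean area $u_1v_2+v_1u_2$ of $L$ is the covolume of
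$\Lambda$, so the projection is injective on the interior of $L$. This settles the
pair $((v_1,u_2),(-u_1,v_2))$. The same statement for the mirror basis gives the
pair $((u_1,v_2),(v_1,-u_2))$, and the two others follow from $-\Lambda=\Lambda$.
\end{proof}

\subsection{The relations between areas}
For an adapted basis $(u,v)$, we introduce the positive numbers
\[
s\coloneqq\xi(u_1)\eta(v_2)\quad\text{and}\quad t\coloneqq\xi(v_1)\eta(u_2).
\]
Since $\xi$ and $\eta$ are strictly increasing,
\begin{equation}\label{eq-reduced}
s>t\quad\text{if $(u,v)$ is reduced.}
\end{equation}

\begin{proposition}\label{prop-relations}
We have $m(S)=\theta/2$. For every adapted basis $(u,v)$, we have
$\xi(-x)=-\xi(x)$ for $x\in\{u_1,v_1\}$, $\eta(-y)=-\eta(y)$ for
$y\in\{u_2,v_2\}$, and
\begin{gather}
s+t=k-1,\qquad st=k\big(e^{Q(u)}-1\big)\big(1-e^{Q(v)}\big),\label{eq-sumproduct}\\
Q(u)+Q(v)-Q(v-u)=\log\frac{(1+s)^2}{k},\label{eq-minus}\\
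Q(u)+Q(v)-Q(v+u)=\log\frac{(1+t)^2}{k}.\label{eq-plus}
\end{gather}
\end{proposition}

\begin{proof}
All the points at which we use \eqref{eq-normal} are free by Lemma
\ref{lem-tiles}.(1). Put $M\coloneqq e^{m(S)}>1$ and
$K(x,y)\coloneqq|\xi(x)\eta(y)|$. For each of the four pairs $(p,q)$ of Lemma
\ref{lem-tiles}.(2) we have $m(S)=Q(p)-Q(q)$, hence $M=(1+K(p))/(1-K(q)/k)$, or
\begin{equation}\label{eq-tile}
K(p)+\frac Mk\,K(q)=M-1.
\end{equation}
The equalities $Q(-u)=Q(u)$ and $Q(-v)=Q(v)$ allow us to define positive numbers
\[
\lambda\coloneqq-\frac{\xi(-u_1)}{\xi(u_1)}=-\frac{\eta(u_2)}{\eta(-u_2)},
\qquad
\nu\coloneqq-\frac{\xi(-v_1)}{\xi(v_1)}=-\frac{\eta(-v_2)}{\eta(v_2)}.
\]
Replacing $(p,q)$ by $(-p,-q)$ multiplies the left-hand side of \eqref{eq-tile} by
$\nu/\lambda$ for the pair $((v_1,u_2),(-u_1,v_2))$, and by $\lambda\nu$ for the pair
$((u_1,v_2),(v_1,-u_2))$. Both factors are thus equal to $1$, so
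$\lambda=\nu=1$. This is the announced symmetry of $\xi$ and $\eta$.

The equations \eqref{eq-tile} now read
\[
t+\frac Mk\,s=M-1=s+\frac Mk\,t,
\]
so that $(M-k)(s-t)=0$. At a reduced basis, this gives $M=k$ by
\eqref{eq-reduced}, that is $m(S)=\theta/2$. As $M$ and $k$ do not depend on the
basis, $s+t=k-1$ for every adapted basis. The formula for $st$ follows from
$e^{Q(u)}-1=\xi(u_1)\eta(u_2)$ and $1-e^{Q(v)}=\xi(v_1)\eta(v_2)/k$.

Lastly, \eqref{eq-translate} with $p=v$ and $w=\pm u$ gives
\begin{align*}
Q(u)+Q(v)-Q(v-u)&=Q(u_1,v_2)+Q(-v_1,u_2)=\log\big((1+s)(1-t/k)\big),\\
Q(u)+Q(v)-Q(v+u)&=Q(-v_1,-u_2)+Q(-u_1,v_2)=\log\big((1+t)(1-s/k)\big).
\end{align*}
Since $k-t=1+s$ and $k-s=1+t$, these are \eqref{eq-minus} and \eqref{eq-plus}.
\end{proof}

\begin{remark}
The equality $m(S)=\theta/2$ is the case at hand of the Gau{\ss}-Bonnet formula of
\cite{MM}. In terms of $\tau\coloneqq2\cosh(\theta/4)\,e^{-Q/2}$, the other
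relations yield
\[
\tau(v+u)+\tau(v-u)=\tau(u)\tau(v),\qquad
\tau(v+u)\tau(v-u)=\tau(u)^2+\tau(v)^2-2-2\cosh(\theta/2).
\]
These are the trace identities for two matrices of $\mathrm{SL}_2(\R)$ whose
commutator has trace $2\cosh(\theta/2)$, see \cite{Gol}. We do not use this
interpretation.
\end{remark}

\section{Rigidity}\label{sec-rigidity}
Let $S$, $S'$ and $f$ be as in Theorem \ref{thm-main}, with $f(\sigma)=\sigma'$. We
identify $S'$ with $S$ through $f$, and $S$ with $\R^2/\Lambda$ through Lemma
\ref{lem-linear}. Sections \ref{sec-area} and \ref{sec-bases} then apply to both
structures, with the same $\Lambda$ and the same $k$. We mark with a prime the
objects attached to the second structure, and we put
\[
d\coloneqq Q-Q'.
\]
The function $d$ is even on $\Lambda$, and it changes sign when the two structures
are exchanged. By \eqref{eq-minus} and \eqref{eq-plus}, every adapted basis
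satisfies
\begin{equation}\label{eq-difference}
\begin{aligned}
d(v-u)&=d(u)+d(v)+2\log\frac{1+s'}{1+s},\\
d(v+u)&=d(u)+d(v)+2\log\frac{1+t'}{1+t}.
\end{aligned}
\end{equation}

\subsection{A maximum principle}

\begin{lemma}\label{lem-max}
Every adapted basis satisfies $d(u)\,d(v)\leq0$.
\end{lemma}

\begin{proof}
Otherwise, possibly exchanging the two structures, some adapted basis satisfies
$d(u)\geq\varepsilon$ and $d(v)\geq\varepsilon$ with $\varepsilon>0$. Call
$d(u)+d(v)$ the \emph{weight} of a basis. Since $s+t=s'+t'$, one of the two
logarithms in \eqref{eq-difference} is non-negative, so that $d(v-u)$ or $d(v+u)$
is at least $d(u)+d(v)$. For the predecessor in the first case, and for the
successor in the second, $d$ is thus again at least $\varepsilon$ on both vectors,
and the weight has increased by at least $\varepsilon$.

Repeating this step, we walk along the bi-infinite sequence of bases with weights
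strictly increasing to $+\infty$. The walk cannot turn back, so it meets
infinitely many reduced bases by Lemma \ref{lem-euclid}. But for a reduced basis,
$R(u)\subset R(u_1,v_2)$ and $R(v)\subset R(-u_1,v_2)$. Each of these two rectangles
lies in a fundamental domain, hence has mass at most $\theta/2$ for both $m$ and
$m'$. The weight of a reduced basis is therefore at most $\theta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-equal}
Every reduced basis satisfies $d(u)=d(v)=0$, $s=s'$ and $t=t'$.
\end{proposition}

\begin{proof}
By \eqref{eq-reduced} and \eqref{eq-sumproduct},
\begin{equation}\label{eq-root}
s+t=k-1\quad\text{and}\quad s-t=\sqrt{(k-1)^2-4st},
\end{equation}
and likewise for $s'$ and $t'$. If $d(u)=d(v)=0$, then $st=s't'$ by
\eqref{eq-sumproduct}, hence $s=s'$ and $t=t'$.

Assume now that $d(u)$ and $d(v)$ are not both zero. By Lemma \ref{lem-max},
possibly exchanging the two structures, $d(u)\geq0\geq d(v)$. In other words
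$Q(u)\geq Q'(u)>0$ and $Q(v)\leq Q'(v)<0$, and equality does not hold in both. Thus
$st>s't'$ by \eqref{eq-sumproduct}, and \eqref{eq-root} shows that $s<s'$ and
$t>t'$. According to \eqref{eq-difference},
\[
d(v+u)<d(u)+d(v)<d(v-u).
\]
If $d(u)+d(v)\geq0$, then $d$ is positive on both vectors of the predecessor
$(u,v-u)$. If $d(u)+d(v)<0$, then $d$ is negative on both vectors of the successor
$(u+v,v)$. Both cases contradict Lemma \ref{lem-max}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm-main}}
Fix a reduced basis $(u,v)$. Replacing $(\xi',\eta')$ by $(c\,\xi',\eta'/c)$ with
$c>0$ changes neither \eqref{eq-normal} nor $s'$ and $t'$, so we may assume that
$\xi'(u_1)=\xi(u_1)$. The equalities $d(u)=0$, $s=s'$ and $t=t'$ then give in turn
$\eta'(u_2)=\eta(u_2)$, $\eta'(v_2)=\eta(v_2)$ and $\xi'(v_1)=\xi(v_1)$. With the
symmetry of Proposition \ref{prop-relations}, we obtain
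\begin{equation}\label{eq-data}
\xi=\xi'\text{ at }\pm u_1,\pm v_1,\qquad
\eta=\eta'\text{ at }\pm u_2,\pm v_2,\qquad
Q=Q'\text{ at }\pm u,\pm v.
\end{equation}

\medskip
\textbf{Step 1: the area measures are equal.}
Let $x\in\ico{-u_1}{v_1}$. Put $w=v$ if $x<0$ and $w=u$ otherwise, and let $h>0$ be
the ordinate of $w$. With $T$ the rotation \eqref{eq-rotation}, we have
$(x,0)-w=(T(x),-h)$, and \eqref{eq-translate} gives
\[
Q(T(x),-h)=Q(w)-Q(x,h).
\]
The same holds for $Q'$. The points $(x,h)$ and $(T(x),-h)$ are free by Lemma
\ref{lem-tiles}.(1). If $\xi(x)=\xi'(x)$, then \eqref{eq-normal} and
\eqref{eq-data} show that the right-hand side is the same for both structures.
Since $\eta(-h)=\eta'(-h)\neq0$, applying \eqref{eq-normal} to the left-hand side
yields $\xi(T(x))=\xi'(T(x))$. Thus $\xi=\xi'$ on the forward orbit of $0$, which
is dense, and therefore on $\icc{-u_1}{v_1}$.

This argument did not use that the basis is reduced, and \eqref{eq-translate},
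\eqref{eq-normal} and \eqref{eq-data} are symmetric in the two coordinates. Applied
to the mirror basis, it gives $\eta=\eta'$ on $\icc{-u_2}{v_2}$. Since $u_2<v_2$,
we conclude from \eqref{eq-normal} that $Q=Q'$ on $R(v_1,u_2)$ and on
$R(-u_1,v_2)$. The measures $m$ and $m'$ agree thus on all sub-rectangles of these
two rectangles, which form a fundamental domain. Hence $m=m'$.

\medskip
\textbf{Step 2: the structures are equal.}
Near a regular point $p$, choose for each structure a chart sending $p$ to
$\base$. These charts respect the oriented foliations, so they are of the form
$(X(x),Y(y))$ and $(\tilde X(x),\tilde Y(y))$ with strictly increasing components.
Applying \eqref{eq-model} and $m=m'$ to the small rectangles with a corner at $p$,
we get $X(x)Y(y)=\tilde X(x)\tilde Y(y)$. Therefore $\tilde X=e^{-r}X$ and
$\tilde Y=e^rY$ for a constant $r$, and the two charts differ by $a^r\in\PSL$. This
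shows that $f$ is an isometry, which is claim (1).

For an arbitrary equivalence $f$, let $g$ be the translation of $S$ sending
$\sigma$ to $f^{-1}(\sigma')$. Then $f\circ g$ is an isometry by claim (1), which
proves claim (2). \qed

\subsection{Proof of Corollary \ref{cor-marked}}
Lemma \ref{lem-linear} gives homeomorphisms
$\varphi\colon\mathbf{T}^2\to\R^2/\Lambda$ and
$\varphi'\colon\mathbf{T}^2\to\R^2/\Lambda'$, which send $0$ to $0$ and linearize the
two bi-foliations. In real homology, $\varphi'\circ\varphi^{-1}$ induces a linear
automorphism $A$ of $\R^2$ with $A(\Lambda)=\Lambda'$. In both linear models the
oriented asymptotic cycles are the two positive half-axes, so the assumption says
that $A$ is diagonal with positive entries. Hence
$(\varphi')^{-1}\circ A\circ\varphi$ is a topological equivalence which fixes $0$
and acts trivially on $\pi_1(\mathbf{T}^2)$. It is an isometry by Theorem
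\ref{thm-main}. \qed

\end{document}
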